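\documentclass[journal]{IEEEtran}
\usepackage{cite,amsmath,amssymb,algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assum}{Assumption}
\newtheorem{remark}{Remark}
\newenvironment{proof}{\begin{IEEEproof}}{\end{IEEEproof}}
\newcommand{\nF}[1]{\|#1\|_{\rm F}}
\newcommand{\nw}[1]{\|#1\|_{\rm w}}
\newcommand{\nm}[1]{\|#1\|_{\mu}}
\newcommand{\nc}[1]{\|#1\|_{\circ}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Global Convergence of a Policy Gradient Method for Decentralized LQG Control under Quadratic Invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Decentralized linear quadratic Gaussian (LQG) control is a convex problem when the model is known and the information pattern is quadratically invariant. For policy gradient (PG) methods, global optimality on this class has been known only over a finite horizon. In this paper, we establish it over the infinite horizon, for output feedback under every quadratically invariant pattern of sparsity and delays. The plant may be unstable, and no stabilizing controller is given. Firstly, we introduce a multiplicative policy update that preserves the pattern and makes the cost globally gradient dominated. Then, we bound the stability margin of a dynamic controller by a time-weighted cost, which gives an explicit rule for raising the discount factor. Finally, we prove that the resulting method finds a stabilizing $\epsilon$-optimal controller with $\mathcal O(\log(1/\epsilon))$ policy updates and $\widetilde{\mathcal O}(1/\epsilon)$ finite rollouts, each returning one number. The constants are polynomial in the problem parameters.
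\end{abstract}

\section{Introduction}

Policy gradient (PG) methods tune a controller from observed costs alone. For the linear quadratic regulator (LQR), they converge globally \cite{fazel} and their sample complexity is well understood \cite{malik,moh}; see \cite{hu} for a survey. Many systems that are hard to model, however, are networks. Each actuator then receives only some of the measurements, and receives them late.

Such decentralized problems are difficult even with a model \cite{wits}. The main tractable class consists of the \emph{quadratically invariant} (QI) information patterns \cite{rl,rcl}, which are closely related to partially nested teams \cite{hochu}. Furieri, Zheng and Kamgarpour \cite{fzk} proved that zero-order PG finds the optimal controller of a finite-horizon QI problem. The infinite horizon raises three further obstacles. (a) The controller must be dynamic and structured, and already the structured static gains that stabilize a plant can form exponentially many connected components \cite{fl}. (b) The search needs a stabilizing controller that obeys the pattern. (c) A finite rollout does not reveal whether the internal state of the controller is stable.

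\emph{Discount methods} were proposed to escape poor local minima in decentralized control \cite{fl2}, and were later used to stabilize plants under centralized state feedback \cite{lam,perdomo}. We build on an idea of Zhao, Fu and You \cite{zfy}. They observed that the discounted cost of a policy bounds its stability margin. It therefore suffices to bring the cost down to a uniform level, after which the discount factor can be raised by an explicit amount. Their certificate is a Lyapunov function, and it requires the cost to excite and penalize the entire closed-loop state.

We carry this idea over to decentralized output feedback. For (a), we multiply the policy by a structured filter close to the identity instead of adding an increment to it. The set of filters depends only on the pattern, and the cost is gradient dominated with respect to them. For (b), we replace the Lyapunov certificate by a small-gain certificate in a time-weighted norm. For (c), we show that each update uses up only a fraction of the decay rate inversely proportional to the rollout length.

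To our knowledge, the result is the first global convergence and sample complexity guarantee for PG methods on general infinite-horizon QI problems. Apart from QI, the only structural assumption is that the problem is feasible. The closest works fall into three groups.

\textbf{Model-based approach.} Convex descriptions of QI problems are given in \cite{rl,sabau,sls,iop}, and explicit solutions for delay patterns in \cite{ld}. All of them are written in terms of the plant. Ref.~\cite{ye} first identifies the plant and bounds the resulting loss for partially nested state feedback. We use convexity only in the proofs.

\textbf{PG for decentralized control.} Besides \cite{fzk}, Ref.~\cite{li} obtains approximate stationary points over local static gains, starting from a stabilizing one. Ref.~\cite{yan} studies networked LQR with a limited communication range, and Ref.~\cite{nm} studies policy improvement under delayed sharing.

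\textbf{PG for output feedback.} In the centralized case, Ref.~\cite{zt} excludes spurious local minima for full-order controllers, and Ref.~\cite{zcwy} studies model-free stabilization by output feedback. For input-output history policies, Ref.~\cite{st} proves convergence to approximate stationary points. Ref.~\cite{fta} proves gradient dominance on a subclass defined through the Kalman filter, and combines it with discounting. These works impose no information pattern.

Several of our tools are classical. Composing a controller with successive filters underlies chain scattering \cite{kimura} and nested controller design \cite{tmm}. The operator $\Pi$ below is the parallel projection of \cite{dgs}. Deducing gradient dominance from a convex reformulation follows \cite{moh,sun}.

Section \ref{sec:problem} states the problem. Section \ref{sec:discount} develops the policy update and the discount rule. Section \ref{sec:sample} presents the algorithm and its sample complexity. Section \ref{sec:examples} gives two examples, and Section \ref{sec:conclusion} concludes.

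\textbf{Notations.} For matrices, $\|\cdot\|$ and $\nF{\cdot}$ are the spectral and Frobenius norms. The symbol $\lambda$ is the unit delay. A \emph{filter} is a formal series $X=\sum_{t\ge0}X_t\lambda^t$ with real matrix coefficients. It is strictly causal if $X_0=0$. The order $\ord X$ is the first $t$ with $X_t\ne0$, and $\ord 0=\infty$. All signals vanish for $t<0$. The notation $\widetilde{\mathcal O}$ hides logarithmic factors.

\section{Problem formulation}\label{sec:problem}

The plant is
\begin{equation}\label{eq:plant}
x_t=Ax_{t-1}+Bu_{t-1}+w_t,\qquad y_t=Cx_t+v_t,
\end{equation}
with $x_t\in\mathbb R^n$, $u_t\in\mathbb R^m$ and $y_t\in\mathbb R^p$. Its transfer matrix is $G=C(I-\lambda A)^{-1}\lambda B$. We write $\zeta=(w,v)$ and $z=(x,u)$.

An information pattern is an array of delays $d_{ij}\in\{0,1,\dots,\infty\}$. Input $i$ may use measurement $j$ after $d_{ij}$ steps, and never if $d_{ij}=\infty$. A controller $u=Ky$ is \emph{admissible} if it lies in
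$$
\cS=\{K \mid \ord K_{ij}\ge d_{ij}\ \text{for all } i,j\}.
$$
It determines a closed-loop response $z=\Phi\zeta$. The decentralized LQG problem is
\begin{equation}\label{eq:lqg}
J^*=\inf_{K\in\cS}J(K),\quad J(K)=\sum_{t\ge0}\nF{M^{1/2}\Phi_t\Sigma^{1/2}}^2 .
\end{equation}
Thus $J(K)$ is the steady-state mean of $z_t^\top Mz_t$ under white noise $\zeta$ of covariance $\Sigma$. It is also the expected total cost after a single impulse $\zeta_0$ with second moment $\Sigma$. As in \cite{fazel,zfy}, our rollouts take the latter form.

\begin{assum}\label{as:weights}
$M\succeq I$ and $\Sigma\succeq I$. The impulse satisfies $\mathbb E[\zeta_0\zeta_0^\top]=\Sigma$ and $\|\zeta_0\|\le\bar\zeta$.
\end{assum}

Any positive definite $M$ and $\Sigma$ can be scaled to satisfy these lower bounds. We put $\chi=\|M\|^{1/2}\bar\zeta\ge1$.

\begin{assum}\label{as:qi}
$\cS G\cS\subseteq\cS$, and $J^*<\infty$.
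\end{assum}

The inclusion says that $d_{ik}+\ord G_{kl}+d_{lj}\ge d_{ij}$ for all indices. This is the QI condition for sparsity and delay patterns \cite{rl,rcl}. The second condition is plainly necessary.

We measure decay by the norms
$$
\|X\|_{(s)}^2=\sum_{t\ge0}9(1+t)^2e^{2st}\nF{X_t}^2,\qquad s\ge0 .
$$

\begin{lemma}\label{lem:opt}
The infimum in \eqref{eq:lqg} is attained by some $K^*\in\cS$. Its response satisfies $\|\Phi^*\|_{(\sigma)}\le\Gamma$ for some $\sigma\in(0,1/2]$ and $\Gamma<\infty$.
\end{lemma}

The proof is in Appendix \ref{app:opt}. The pair $(\sigma,\Gamma)$ describes how fast the optimal closed loop decays, and plays the role of the cost bound in \cite{zfy}. The learner knows the pattern, a valid pair $(\sigma,\Gamma)$, the number $\chi$, and bounds
$$
\bar a\ge\max\{1,\|A\|\},\quad b\ge1+4\|B\|,\quad c\ge\max\{1,\|C\|\}.
$$
We set $\ell=2bc$. Everything else about $(A,B,C)$ is accessible only through rollout costs.

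\section{Decentralized control via discount methods}\label{sec:discount}

This section defines the discounted cost and the policy update. It then proves the stability margin and the gradient dominance on which the algorithm rests.

\subsection{The discounted cost}

For $\beta\in(0,1]$, the \emph{damped plant} is \eqref{eq:plant} with $(A,B)$ replaced by $(\beta A,\beta B)$. Its transfer matrix $G(\beta\lambda)$ also satisfies Assumption \ref{as:qi}. Running it with $K(\lambda)$ is equivalent to running \eqref{eq:plant} with $K(\lambda/\beta)$ and discounting the cost by $\gamma=\beta^2$. From now on, $G$ and $\Phi$ refer to the current value of $\beta$.

Fix a horizon $\tau$ and a weight $\mu\in(0,1]$, and let $\omega_t=3(1+t)e^{\sigma t}$. A \emph{rollout} applies an impulse $\zeta_0$ to the damped closed loop and returns
$$
V=\sum_{t=0}^{\tau}(1+\mu\omega_t^2)\,z_t^\top Mz_t .
$$
Define
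$$
\nw{X}^2=\sum_{t=0}^{\tau}\omega_t^2\nF{X_t}^2,\quad
\nm{X}^2=\sum_{t=0}^{\tau}(1+\mu\omega_t^2)\nF{X_t}^2,
$$
and let $\langle\cdot,\cdot\rangle_\mu$ be the inner product of $\nm{\cdot}$. The objective is
\begin{equation}\label{eq:F}
F=\mathbb E V=\nm{M^{1/2}\Phi\Sigma^{1/2}}^2 .
\end{equation}
Since $\sqrt\mu\nw X\le\nm X\le\sqrt2\nw X$, we have
\begin{equation}\label{eq:Fbounds}
\mu\nw\Phi^2\le F\le2\chi^2\nw\Phi^2 .
\end{equation}

We call $\nw\cdot$ and $\|\cdot\|_{(s)}$, $0\le s\le\sigma$, the \emph{gain norms}, and write $\nc\cdot$ for any one of them. The factor $3(1+t)$ makes them submultiplicative with no dependence on $\tau$.

\begin{lemma}\label{lem:norms}
For filters of compatible sizes:
\begin{enumerate}
\item[(a)] $\nc{XY}\le\nc X\nc Y$;
\item[(b)] $\nm{XY}\le\min\{\nw X\nm Y,\ \nm X\nw Y\}$;
\item[(c)] $|\langle Z,XY\rangle_\mu|\le\nw Z\nm X\nm Y$;
\item[(d)] $\|X(\lambda)\|\le\|X\|_{(s)}$ for complex $|\lambda|\le e^s$.
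\end{enumerate}
Multiplication by $\lambda$ increases $\nc\cdot$ and $\nm\cdot$ by a factor of at most $4$. Multiplication by a constant matrix increases them by at most its spectral norm.
\end{lemma}

The proof is in Appendix \ref{app:norms}.

\subsection{The multiplicative policy update}

The pattern determines three sets of filters:
\begin{gather*}
\cY=\{X\mid\cS X\subseteq\cS\},\qquad \cU=\{X\mid X\cS\subseteq\cS\},\\
\cG=\{X\mid\cS X\cS\subseteq\cS\}.
\end{gather*}
Each is again a delay pattern, computable from the $d_{ij}$. For instance, $X\in\cU$ if and only if $\ord X_{ik}+d_{kj}\ge d_{ij}$ for all $i,k,j$. The sets $\cY$ and $\cU$ are algebras containing $I$, and $\cS\cG\subseteq\cU$. Assumption \ref{as:qi} states that $G\in\cG$.

A \emph{policy} is a polynomial matrix $\theta=[\,Y,\ U-I\,]$ with $Y\in\cS$, $U\in\cU$ and $U$ strictly causal. It acts by
\begin{equation}\label{eq:policy}
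\theta\begin{bmatrix}y\\u\end{bmatrix}=0,\qquad\text{that is,}\qquad u=Yy+Uu .
\end{equation}
Its transfer matrix $K=\sum_{j\ge0}U^jY$ is admissible.

\begin{remark}
In \eqref{eq:policy}, an actuator reads a past input of another actuator only when it already has every measurement on which that input may depend. No information is added. We assume that such inputs are transmitted rather than recomputed.
\end{remark}

The closed loop satisfies $\Lambda z=(w,-Yv)$, where
$$
\Lambda(\lambda)=\begin{bmatrix}I-\lambda\beta A&-\lambda\beta B\\YC&U-I\end{bmatrix}
$$
and $\Lambda(0)$ is invertible. We call $\theta$ \emph{$s$-stable} if $\det\Lambda(\lambda)\ne0$ for $|\lambda|\le e^s$. An eigenvalue $\xi\ne0$ of the closed loop gives $\det\Lambda(1/\xi)=0$. Hence an $s$-stable loop, including the memory of \eqref{eq:policy}, has spectral radius below $e^{-s}$.

Let $\cL$ be the space of polynomial matrices of degree at most $\tau$ with block structure
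\begin{equation}\label{eq:layer}
\Psi\in\begin{bmatrix}\cY&\cG\\ \cS&\cU\end{bmatrix}
\end{equation}
and a strictly causal second block column. Its dimension is $q\le(\tau+1)(m+p)^2$. We update the policy by
\begin{equation}\label{eq:update}
\theta^+=\theta(I+\Psi),\qquad\Psi\in\cL .
\end{equation}
This is again a policy, because
\begin{align*}
Y^+&=Y+Y\Psi_{11}+(U-I)\Psi_{21}\in\cS,\\
U^+&=U+Y\Psi_{12}+(U-I)\Psi_{22}\in\cU,
\end{align*}
and $U^+$ is strictly causal.

To find the effect of \eqref{eq:update}, let
$$
\hat B=\begin{bmatrix}0&-\lambda\beta B\\I&0\end{bmatrix},\qquad \hat C=\begin{bmatrix}C&0\\0&I\end{bmatrix}.
$$
Let $E_v$ be the matrix of $(w,v)\mapsto(v,0)$. The map from $\zeta$ to $(y,u)$ is $S=\hat C\Phi+E_v$. Suppose that the policy is fed $(y,u)+e$ in place of $(y,u)$, where $e=(e_y,e_u)$. Then $(x,u+e_u)$ is the nominal response to $\zeta+\hat Be$. Hence
\begin{equation}\label{eq:H}
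z=\Phi\zeta+He,\qquad H=\Phi\hat B-E_u,
\end{equation}
where $E_ue=(0,e_u)$. The update \eqref{eq:update} corresponds to $e=\Psi(y,u)$, so the change $\Delta=\Phi^+-\Phi$ solves
\begin{equation}\label{eq:Delta}
\Delta=H\Psi S+H\Psi\hat C\Delta .
\end{equation}

\begin{lemma}\label{lem:layer}
If $\nc\Phi\le D'$ and $\ell D'\nc\Psi\le1/4$, then $\nc{\Phi^+}\le2D'$. If the gain norm is $\|\cdot\|_{(s)}$ and $\theta$ is $s$-stable, then so is $\theta^+$.
\end{lemma}

The proof is in Appendix \ref{app:layer}.

\subsection{An explicit rule for raising the discount factor}

We now keep the policy fixed and weaken the damping.

\begin{theorem}\label{thm:margin}
Let $\alpha\ge0$ satisfy $\alpha\nc\Phi\le1/2$, and let $\Phi'$ be the response of the same policy at $\beta'=\beta/(1-\alpha)$. Then
$$
\nc{\Phi'}\le2\nc\Phi,\qquad\nc{\Phi'-\Phi}\le3\alpha\nc\Phi^2 .
$$
If the gain norm is $\|\cdot\|_{(s)}$ and the policy is $s$-stable at $\beta$, then it is $s$-stable at $\beta'$.
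\end{theorem}

\begin{proof}
The upper left block of $\Phi_0$ is $I_n$, so $\nc\Phi\ge3$ and $\alpha<1$. Write $E=\diag(I_n,0)$, with the size given by the context. At $\beta'$ the state obeys
$$
x=\lambda\beta(Ax+Bu)+w+\alpha(x-w).
$$
Thus $\Phi'=\Phi+\alpha\Phi(E\Phi'-E)$, that is,
$$
\Phi'=(I-\alpha\Phi E)^{-1}\Phi(I-\alpha E).
$$
The Neumann series gives the first bound. The second follows from $\nc{\Phi'-\Phi}\le\alpha\nc\Phi(2\nc\Phi+1)$. Finally, $\Lambda\Phi E=E$ yields
$$
\Lambda'=\diag\big((1-\alpha)^{-1}I,\,I\big)\,\Lambda\,(I-\alpha\Phi E).
$$
The last factor is invertible for $|\lambda|\le e^s$ by Lemma \ref{lem:norms}(d).
\end{proof}

By \eqref{eq:Fbounds}, a uniform cost level bounds $\nw\Phi$, as in \cite{zfy}. Stability, however, requires an infinite-horizon gain norm, which no rollout measures. The next lemma closes this gap.

\begin{lemma}\label{lem:tail}
Let $0\le s'<s\le\sigma$ with $(s-s')\tau\ge\log4$. If $\nw\Phi\le D$ and $\|\Phi\|_{(s)}\le4D$, then $\|\Phi\|_{(s')}\le2D$.
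\end{lemma}

\begin{proof}
In the norm $\|\cdot\|_{(s')}$, the terms with $t\le\tau$ contribute at most $D$. The others contribute at most $e^{-(s-s')\tau}4D\le D$.
\end{proof}

Each change of $\theta$ or $\beta$ thus costs $(\log4)/\tau$ in decay rate. The number of changes will not depend on $\tau$, so a long enough horizon preserves half of $\sigma$.

\subsection{Global gradient dominance}

Let $g\in\cL$ be the gradient of $\Psi\mapsto F(\theta(I+\Psi))$ at $\Psi=0$, taken with respect to $\langle\cdot,\cdot\rangle_\mu$. By \eqref{eq:F} and \eqref{eq:Delta},
\begin{equation}\label{eq:grad}
\langle g,\Psi\rangle_\mu=2\langle M\Phi\Sigma,\,H\Psi S\rangle_\mu .
\end{equation}

\begin{theorem}\label{thm:pl}
For every $\beta$, $\mu$, $\tau$, every policy $\theta$ and every $\tilde K\in\cS$,
$$
F(\theta)-F(\tilde K)\le\frac{\ell^2}{16}\nm g^2 .
$$
\end{theorem}

\begin{proof}
For an admissible $K$, let $Q=\sum_{j\ge0}K(GK)^j\in\cS$ and $W=[\,C(I-\lambda\beta A)^{-1},\ I\,]$. Then $y=W\zeta+Gu$ and $u=QW\zeta$. Since $W\hat B=[\,I,\ -G\,]$,
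$$
S=\begin{bmatrix}I+GQ\\Q\end{bmatrix}W,\quad
\Pi:=S\hat B=\begin{bmatrix}I+GQ\\Q\end{bmatrix}[\,I,\ -G\,].
$$
The inclusion $\cS G\cS\subseteq\cS$ gives $I+GQ\in\cY$, $(I+GQ)G\in\cG$ and $QG\in\cU$. Thus $\Pi$ has the structure \eqref{eq:layer}, with a strictly causal second block column.

Mark the objects belonging to $\tilde K$ with a tilde. Since $[\,I,\ -G\,]S=W$, we have $\tilde\Pi S=\tilde S$ and $\Pi S=S$. The trajectory of $\tilde K$ also solves the loop of $\theta$ with $e=-\tilde S\zeta$, because the policy is then fed the zero signal. By \eqref{eq:H}, $\tilde\Phi=\Phi-H\tilde S$. The same argument for $\theta$ itself gives $HS=0$. Therefore
\begin{equation}\label{eq:key}
H(\Pi-\tilde\Pi)S=\tilde\Phi-\Phi .
\end{equation}

Let $\Psi\in\cL$ be the truncation of $\Pi-\tilde\Pi=\hat C(\Phi-\tilde\Phi)\hat B$ to degree $\tau$, and put $\kappa=\nm{\Phi-\tilde\Phi}$. Lemma \ref{lem:norms} gives $\nm\Psi\le bc\kappa=\ell\kappa/2$. Expanding the square in \eqref{eq:F} and using \eqref{eq:grad} and \eqref{eq:key}, we obtain
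\begin{align*}
F(\theta)-F(\tilde K)&=-\langle g,\Psi\rangle_\mu-\nm{M^{1/2}(\Phi-\tilde\Phi)\Sigma^{1/2}}^2\\
&\le\tfrac\ell2\nm g\,\kappa-\kappa^2\le\tfrac{\ell^2}{16}\nm g^2 .
\end{align*}
\end{proof}

The constant is independent of the policy, the horizon and $A$. The direction $\Pi-\tilde\Pi$ depends on the unknown plant, but the space $\cL$ that contains its truncation does not. This is why a model-free gradient can exploit QI.

\section{Sample complexity of the PG based discount method}\label{sec:sample}

We now estimate $g$ from rollouts and combine the two updates. Throughout, the uniform level and the smoothness constants are
\begin{equation}\label{eq:const}
D=3\chi\Gamma,\quad L_1=6\chi^2\ell D^3,\quad L_2=48\chi^2\ell^2D^4 .
\end{equation}

\subsection{Estimating the gradient}

Let $V(\Psi,\zeta_0)$ be the rollout cost of $\theta(I+\Psi)$, and let $g(\zeta_0)$ be its gradient at $\Psi=0$. Then $\mathbb Eg(\zeta_0)=g$.

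\begin{lemma}\label{lem:smooth}
Let $\nw\Phi\le D$. Then $\nm{g(\zeta_0)}\le L_1$. If moreover $\ell D\nw\Psi\le1/4$, then
$$
|V(\Psi,\zeta_0)-V(0,\zeta_0)-\langle g(\zeta_0),\Psi\rangle_\mu|\le\tfrac{L_2}{2}\nm\Psi^2 .
$$
The same inequality holds for $F$ and $g$.
\end{lemma}

The proof is in Appendix \ref{app:layer}. Algorithm \ref{alg:grad} is the usual two-point estimator \cite{malik,zfy}, applied on $\cL$.

\begin{algorithm}[t]
\caption{Gradient estimation on $\cL$}\label{alg:grad}
\begin{algorithmic}[1]
\Require $\theta$, $\beta$, $\mu$, a radius $\varrho$, a sample size $N$.
\For{$i=1,\dots,N$}
\State Draw an impulse $\zeta^i$ and, independently, a direction $\Omega_i$ uniform on the unit sphere of $(\cL,\nm\cdot)$.
\State Observe $V_i^\pm=V(\pm\varrho\Omega_i,\zeta^i)$.
\EndFor
\Ensure $\hat g=\frac{q}{2\varrho N}\sum_{i=1}^N(V_i^+-V_i^-)\Omega_i$.
\end{algorithmic}
\end{algorithm}

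\begin{lemma}\label{lem:est}
Let $\nw\Phi\le D$, $\nu>0$ and $\varrho=\nu/(qL_2)$, and suppose that $\ell D\varrho\le\sqrt\mu/4$. If $N\ge32q^2L_1^2\nu^{-2}\log(2/\delta')$, then $\nm{\hat g-g}\le\nu$ with probability at least $1-\delta'$.
\end{lemma}

The proof is in Appendix \ref{app:est}.

\subsection{The algorithm}

Algorithm \ref{alg:main} runs in stages. It first raises $\beta$ to one while $\mu=1$, and then halves $\mu$ repeatedly while $\beta=1$. Each stage only returns the cost to a prescribed level.

Given $\epsilon,\delta\in(0,1)$, set
\begin{equation}\label{eq:param}
\begin{gathered}
\alpha=\frac{\Gamma}{5D^2},\qquad k_1=\Big\lceil\frac{\log(8\bar a)}{\alpha}\Big\rceil,\\
k_2=\Big\lceil\log_2\frac{5\chi^2\Gamma^2}{\epsilon}\Big\rceil,\qquad n_g=\lceil4\ell^2L_2\rceil,\\
T=(k_1+k_2+1)(n_g+1),\qquad\tau=\lceil3T/\sigma\rceil .
\end{gathered}
\end{equation}
For $k=0,\dots,k_1+k_2$, set
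\begin{equation}\label{eq:stage}
\begin{gathered}
\beta_k=\min\Big\{1,\frac{(1-\alpha)^{-k}}{8\bar a}\Big\},\qquad\mu_k=2^{-\max\{0,k-k_1\}},\\
h_k=\mu_k\chi^2\Gamma^2,\qquad\nu_k=\sqrt{h_k}/\ell,\qquad r_k=\nu_k/L_2,\\
N_k=\lceil32q^2L_1^2\nu_k^{-2}\log(2T/\delta)\rceil .
\end{gathered}
\end{equation}
Note that $\beta_k=1$ for $k\ge k_1$.

\begin{algorithm}[t]
\caption{The decentralized PG based discount method}\label{alg:main}
\begin{algorithmic}[1]
\Require The pattern and the parameters \eqref{eq:param}, \eqref{eq:stage}.
\State Start from the zero controller $\theta=[\,0,\ -I\,]$.
\For{$k=0,\dots,k_1+k_2$}
\State \textbf{Continuation:} set $(\beta,\mu)=(\beta_k,\mu_k)$.
\For{$j=1,\dots,n_g$}
\State Get $\hat g$ from Algorithm \ref{alg:grad} with $\varrho=r_k/q$, $N=N_k$.
\State \textbf{Descent:} if $\hat g\ne0$, set $\theta\gets\theta\big(I-r_k\hat g/\nm{\hat g}\big)$.
\EndFor
\EndFor
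\Ensure The policy $\theta$.
\end{algorithmic}
\end{algorithm}

\subsection{The main guarantee}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:weights} and \ref{as:qi} hold. Every policy used by Algorithm \ref{alg:main} is admissible. With probability at least $1-\delta$, the output stabilizes the undamped plant \eqref{eq:plant} with closed-loop spectral radius below $e^{-\sigma/2}$, and
$$
J(\theta)\le J^*+\epsilon .
$$
The algorithm makes at most $T$ policy updates, returns a policy of degree at most $T\tau$, and uses at most
\begin{equation}\label{eq:total}
128\,n_g\,q^2L_1^2\ell^2\Big(k_1+1+\frac{20}{\epsilon}\Big)\log\frac{2T}{\delta}
\end{equation}
rollouts of horizon $\tau$.
\end{theorem}

The proof is in Appendix \ref{app:main}. Substituting the constants gives
$$
T=\mathcal O\Big(\chi^6\ell^4\Gamma^4\big(\chi^2\Gamma\log(8\bar a)+\log(\chi\Gamma/\epsilon)\big)\Big).
$$
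Hence the number of updates and the horizon are logarithmic in $1/\epsilon$. The number of rollouts is
$$
\widetilde{\mathcal O}(1/\epsilon)\cdot{\rm poly}(m,p,b,c,\chi,\Gamma,1/\sigma,\log\bar a).
$$
This dependence on $\epsilon$ matches, up to logarithms, the two-point bound of \cite{malik} for centralized LQR with a stabilizing initial gain. The state dimension and the delays enter only through $\chi$, $\Gamma$ and $\sigma$. We have not tried to reduce the degree of the polynomial, which is large.

\section{Examples}\label{sec:examples}

\subsection{Networks with communication delays}

Place stations on a directed graph, each with at least one input and one output. Let a measurement travel along one edge per step, so that $d_{ij}$ is the distance from $j$ to $i$, possibly infinite. The triangle inequality and $d_{ii}=0$ show that $\cY$, $\cU$ and $\cG$ all have the delays $d_{ij}$. Thus \eqref{eq:layer} simply says that block $(i,j)$ of each $\Psi_{kl}$ has order at least $d_{ij}$.

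Suppose that $B$ and $C$ are block diagonal and that the off-diagonal blocks of $A$ lie on edges of the graph. Then $\ord G_{ij}\ge d_{ij}+1$, and the pattern is QI. Theorem \ref{thm:main} applies whenever the problem is feasible, with no condition on the stability of $A$ or the strength of the coupling. This includes one-step delayed sharing, chains, and graphs that are not strongly connected.

\subsection{A pattern that is not quadratically invariant}

Theorem \ref{thm:pl} can fail without QI. Take $M=I$, $\Sigma=I$ and the plant with noise-free dynamics
$$
x_1^+=0,\quad x_2^+=u_1,\quad x_3^+=x_1,\quad x_4^+=7(x_3+u_2).
$$
Let $y_i=x_i+v_i$ for $i=1,2$, and let $u_i$ use only $y_i$.

At $K=0$, a change in $K_{11}$ affects, to first order, only the responses of $(u_1,x_2)$ to $(w_1,v_1)$. A change in $K_{22}$ affects only the responses of $(u_2,x_4)$ to $(w_2,v_2)$. All these responses vanish at $K=0$. Hence $g=0$ at the zero controller for all $\beta$, $\mu$ and $\tau$. Yet the controller $K=\diag(2,-1/4)$, which signals through the plant, gives
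$$
J(K)-J(0)=-\tfrac38\cdot49+\tfrac{133}{8}=-\tfrac74 .
$$
For $\beta=1$, $\tau\ge2$ and small $\mu$, the zero controller is therefore stationary for $F$ but not optimal.

\section{Conclusion and future work}\label{sec:conclusion}

We have shown that a PG method solves every feasible infinite-horizon LQG problem with positive definite weights and a QI pattern of sparsity and delays. It starts from the zero controller and observes only scalar costs of finite rollouts.

Several questions remain. The gradient is taken in the coordinates \eqref{eq:update}, and the memory of the policy grows to $\mathcal O(\log^2(1/\epsilon))$. We make no claim about additive gradient descent over policies of fixed order. The simulator is reset for every rollout and is noise-free after the initial impulse. Persistent noise would be amplified by the time weights and needs a separate analysis. Finally, it would be useful to know whether $\Gamma$ and $1/\sigma$ can be bounded polynomially in terms of $J^*$ and the largest finite delay.

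\appendices

\section{Proof of Lemma \ref{lem:opt}}\label{app:opt}

By QI, $K\mapsto Q=K(I-GK)^{-1}$ is a bijection of $\cS$, with inverse $K=Q(I+GQ)^{-1}$. The $u$-rows of $\Phi$ are $\Phi^u=[\Phi^{uw},\,Q]$ with $\Phi^{uw}=QC(I-\lambda A)^{-1}$. Writing $\Phi^x$ for the $x$-rows, we have $\Phi^x_0=[\,I,\ 0\,]$, $\Phi^{uw}_0=Q_0C$ and
$$
\Phi^x_{t+1}=A\Phi^x_t+B\Phi^u_t,\qquad\Phi^{uw}_{t+1}=\Phi^{uw}_tA+Q_{t+1}C .
$$
The admissible responses of finite cost therefore form a nonempty closed affine subset of the space of square-summable sequences. Since $J^{1/2}$ is an equivalent Hilbert norm on that space, a minimizer $\Phi^*$ exists.

The recursion is a linear system with state $\Phi_t$ and input $Q_{t+1}$. Once $t$ exceeds every finite $d_{ij}$, the input ranges over a fixed subspace. The states with finite optimal cost-to-go $P$ then form a subspace on which $P$ is a quadratic form. Hence $P(X)\le C_0\nF{M^{1/2}X\Sigma^{1/2}}^2$ on this subspace for some $C_0>1$. By the principle of optimality, for all such $t$,
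$$
P(\Phi^*_{t+1})=P(\Phi^*_t)-\nF{M^{1/2}\Phi^*_t\Sigma^{1/2}}^2\le(1-C_0^{-1})P(\Phi^*_t).
$$
As $\nF{\Phi_t^*}^2\le P(\Phi_t^*)$, the response decays exponentially.

\section{Proof of Lemma \ref{lem:norms}}\label{app:norms}

Let $x_t=e^{st}\nF{X_t}$ and $y_t=e^{st}\nF{Y_t}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:l1}
\sum_tx_t\le\frac{\pi}{3\sqrt6}\|X\|_{(s)}\le\frac12\|X\|_{(s)} .
\end{equation}
This proves (d). Since $1+i+j\le(1+i)+(1+j)$, Young's convolution inequality gives
$$
\|XY\|_{(s)}\le\|X\|_{(s)}\sum_ty_t+\|Y\|_{(s)}\sum_tx_t\le\|X\|_{(s)}\|Y\|_{(s)} .
$$
The coefficients of $XY$ up to degree $\tau$ depend only on those of $X$ and $Y$ up to degree $\tau$. Hence the same argument applies to $\nw\cdot$, and (a) follows.

Write $\nm X^2=\|X\|_2^2+\mu\nw X^2$, where $\|X\|_2^2=\sum_{t\le\tau}\nF{X_t}^2$. Young's inequality and \eqref{eq:l1} bound $\|XY\|_2$ by both $\nw X\|Y\|_2$ and $\|X\|_2\nw Y$. With (a), this gives (b).

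For $t\le\tau$ we have $\nF{(XY)_t}\le\|X\|_2\|Y\|_2$. By \eqref{eq:l1} and (a),
$$
|\langle Z,XY\rangle_\mu|\le\nw Z\big(\|X\|_2\|Y\|_2+\mu\nw X\nw Y\big),
$$
and Cauchy--Schwarz gives (c). The claim on $\lambda$ holds because consecutive weights have ratio at most $2e^\sigma\le4$. The claim on constant matrices holds coefficientwise.

\section{Proofs of Lemmas \ref{lem:layer} and \ref{lem:smooth}}\label{app:layer}

By Lemma \ref{lem:norms}, multiplication by $\hat B$ or $\hat C$ increases each of our norms by a factor of at most $b$ or $c$, respectively. If $\nc\Phi\le D'$, then $D'\ge3$, and \eqref{eq:H} gives $\nc{H\Psi}\le(bD'+1)\nc\Psi\le2bD'\nc\Psi$. Using $S=\hat C\Phi+E_v$, we obtain
\begin{equation}\label{eq:Hbounds}
\nc{H\Psi\hat C}\le\ell D'\nc\Psi,\quad\nc{H\Psi S}\le2\ell D'^2\nc\Psi .
\end{equation}
If $\nw\Phi\le D'$, Lemma \ref{lem:norms}(b) gives the same two bounds in the norm $\nm\cdot$.

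\emph{Lemma \ref{lem:layer}.} Comparing \eqref{eq:H} with the closed-loop equations shows that $\Lambda H=-\left[\begin{smallmatrix}0\\ \theta\end{smallmatrix}\right]$. Therefore
$$
\Lambda^+=\Lambda+\begin{bmatrix}0\\ \theta\Psi\hat C\end{bmatrix}=\Lambda(I-H\Psi\hat C).
$$
In particular, $I-H\Psi\hat C$ is an invertible filter, and \eqref{eq:Delta} has a unique solution. Since $\nc{H\Psi\hat C}\le1/4$, the Neumann series and \eqref{eq:Hbounds} give $\nc\Delta\le\frac43\cdot\frac12D'\le D'$. For the norm $\|\cdot\|_{(s)}$, Lemma \ref{lem:norms}(d) shows that $I-H\Psi\hat C$ is invertible at each point of $|\lambda|\le e^s$. Thus $s$-stability is preserved.

\emph{Lemma \ref{lem:smooth}.} Let $Z=M\Phi\zeta_0\zeta_0^\top$, so that $\nw Z\le\chi^2D$. By \eqref{eq:Delta},
\begin{align*}
V(\Psi,\zeta_0)-V(0,\zeta_0)={}&2\langle Z,H\Psi S\rangle_\mu+2\langle Z,H\Psi\hat C\Delta\rangle_\mu\\
&+\nm{M^{1/2}\Delta\zeta_0}^2 .
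\end{align*}
The first term is $\langle g(\zeta_0),\Psi\rangle_\mu$. Its absolute value is at most
$$
2\cdot\sqrt2\chi^2D\cdot2\ell D^2\nm\Psi\le L_1\nm\Psi .
$$
If $\ell D\nw\Psi\le1/4$, then \eqref{eq:Delta} gives $\nm\Delta\le\nm{H\Psi S}+\frac14\nm\Delta$, so $\nm\Delta\le4\ell D^2\nm\Psi$. By Lemma \ref{lem:norms}(c), the other two terms are together at most
$$
\big(2\chi^2D\cdot\ell D\cdot4\ell D^2+16\chi^2\ell^2D^4\big)\nm\Psi^2=\tfrac{L_2}{2}\nm\Psi^2
$$
in absolute value. Taking expectations gives the claim for $F$.

\section{Proof of Lemma \ref{lem:est}}\label{app:est}

We have $\nw{\varrho\Omega_i}\le\varrho/\sqrt\mu$, so Lemma \ref{lem:smooth} applies to $\pm\varrho\Omega_i$. It shows that $\frac{q}{2\varrho}(V_i^+-V_i^-)\Omega_i$ is within $qL_2\varrho/2=\nu/2$ of
$$
\Xi_i=q\,\langle g(\zeta^i),\Omega_i\rangle_\mu\,\Omega_i .
$$
The $\Xi_i$ are independent, have mean $g$, and satisfy $\nm{\Xi_i-g}\le2qL_1$.

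We use the following inequality \cite[Theorem 3.5]{pinelis}. The average of $N$ independent centered vectors in a Hilbert space, each of norm at most $R$, has norm at least $t$ with probability at most $2\exp(-Nt^2/(2R^2))$. Taking $R=2qL_1$ and $t=\nu/2$ proves the lemma.

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

Admissibility was shown after \eqref{eq:update}. In stage $k$, we drop the index from $\beta,\mu,h,\nu,r$ and define the excess cost
$$
\mathcal E=\begin{cases}F,&k\le k_1,\\F-J^*,&k>k_1.\end{cases}
$$
A \emph{move} is either a descent step or a passage to the next stage. There are at most $T$ moves. Let $s_j=\sigma(1-j/(2T))$. For $j\le T$ we have $s_j\ge\sigma/2$, and $(s_j-s_{j+1})\tau\ge3/2>\log4$.

We prove by induction that, as long as every gradient estimate has error at most $\nu$, the following hold after $j$ moves:
\begin{enumerate}
\item[(i)] $\nw\Phi\le D$;
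\item[(ii)] $\|\Phi\|_{(s_j)}\le2D$, and $\theta$ is $s_j$-stable;
\item[(iii)] $\mathcal E\le9h$ if $k\le k_1$, and $\mathcal E\le8h$ if $k>k_1$; at the end of each stage, $\mathcal E\le4h$.
\end{enumerate}

\emph{Step 1: two preliminary bounds.} The admissible controller $\tilde K(\lambda)=K^*(\beta\lambda)$ has the response $\tilde\Phi_t=\beta^t\Phi^*_t$. Its cost is at most $2\chi^2\Gamma^2$, and also at most $J^*+\mu\chi^2\Gamma^2$. Its excess is therefore at most $2h$ in every stage. By Theorem \ref{thm:pl},
\begin{equation}\label{eq:biggrad}
\mathcal E\ge3h\quad\Longrightarrow\quad\nm g\ge4\sqrt h/\ell=4\nu .
\end{equation}
Next, if $\|\Phi\|_{(\sigma/2)}\le4D$, then
\begin{equation}\label{eq:tailcost}
\sum_{t>\tau}\nF{M^{1/2}\Phi_t\Sigma^{1/2}}^2\le16\chi^4\Gamma^2e^{-3T}\le2^{-k_2}\chi^2\Gamma^2\le h .
\end{equation}
Here we used $\sigma\tau\ge3T$, $T\ge k_2$ and $T\ge16\chi^2$.

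\emph{Step 2: initialization.} For the zero controller, $\Phi=\diag((I-\lambda\beta_0A)^{-1},0)$ and $e^\sigma\beta_0\|A\|\le1/4$. The policy is thus $\sigma$-stable, and
$$
\|\Phi\|_{(\sigma)}^2\le9n\sum_{t\ge0}(1+t)^216^{-t}\le18n\le2\Gamma^2,
$$
because $\Gamma\ge\|\Phi^*\|_{(\sigma)}\ge3\sqrt n$. By \eqref{eq:Fbounds}, $F\le4h$. So (i)--(iii) hold for $j=0$.

\emph{Step 3: a descent step.} Every $\Psi\in\cL$ with $\nm\Psi\le r$ satisfies
\begin{equation}\label{eq:small}
2\ell D\|\Psi\|_{(s_j)}\le2\ell D\nw\Psi\le\frac{2\ell Dr}{\sqrt\mu}=\frac{2D^2}{3L_2}\le\frac14 .
\end{equation}
By Lemma \ref{lem:layer} with $D'=2D$, the new policy is $s_j$-stable and $\|\Phi^+\|_{(s_j)}\le4D$.

If $\hat g=0$, then $\nm g\le\nu$, so $\mathcal E<3h$ by \eqref{eq:biggrad}, and the policy does not change. Otherwise $\langle g,\hat g\rangle_\mu/\nm{\hat g}\ge\nm g-2\nu$. Lemma \ref{lem:smooth} and $r=\nu/L_2$ then give
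$$
\mathcal E^+\le\mathcal E-r(\nm g-2\nu)+\tfrac12r\nu .
$$
If $\mathcal E\ge3h$, then \eqref{eq:biggrad} shows that $\mathcal E$ drops by at least $\frac32r\nu=\frac{3h}{2\ell^2L_2}$. If $\mathcal E<3h$, it rises by at most $\frac52r\nu\le h$. In all cases,
$$
\mathcal E^+\le\max\Big\{\mathcal E-\frac{3h}{2\ell^2L_2},\ 4h\Big\}.
$$
The bounds in (iii) are thus preserved, and $n_g\ge4\ell^2L_2$ steps bring $\mathcal E$ from at most $9h$ to at most $4h$.

\emph{Step 4: passing to the next stage.} Suppose first that $k<k_1$. The new damping is $\beta/(1-\alpha')$ for some $\alpha'\in[0,\alpha]$, and $2\alpha D\le1/2$. By Theorem \ref{thm:margin}, the policy stays $s_j$-stable, $\|\Phi^+\|_{(s_j)}\le4D$, and $\nw{\Phi^+-\Phi}\le3\alpha D^2=3\Gamma/5$. Hence
$$
\sqrt{F^+}\le\sqrt F+\tfrac{3\sqrt2}{5}\chi\Gamma\le3\chi\Gamma,
$$
which is $\mathcal E^+\le9h$.

If $k\ge k_1$, then $\Phi$ is unchanged, $F$ does not increase and $h$ is halved. The new excess is at most $8h$.

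\emph{Step 5: restoring (i) and (ii).} After either kind of move, (iii) holds, the policy is $s_j$-stable, and $\|\Phi^+\|_{(s_j)}\le4D$.

If the current stage has $k\le k_1$, then $\mu=1$ and $\nw{\Phi^+}^2\le F^+\le9h=D^2$.

If $k>k_1$, then $\beta=1$. The policy is admissible, so its cost $J$ is at least $J^*$. By \eqref{eq:tailcost}, the terms of $J$ with $t\le\tau$ sum to at least $J^*-h$. Subtracting them from $F^+$ leaves
$$
\mu\nw{\Phi^+}^2\le(J^*+8h)-(J^*-h)=9h=\mu D^2 .
$$
This proves (i) in both cases. Lemma \ref{lem:tail} now gives (ii) for $j+1$, which completes the induction.

\emph{Step 6: conclusion.} Whenever (i) holds, \eqref{eq:small} shows that Lemma \ref{lem:est} applies with $\delta'=\delta/T$. Conditioning on the past and taking a union bound, all estimates have the required accuracy with probability at least $1-\delta$.

On this event, the output is $\sigma/2$-stable at $\beta=1$. By (iii) and \eqref{eq:tailcost} in the last stage,
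$$
J(\theta)\le F+h\le J^*+5\cdot2^{-k_2}\chi^2\Gamma^2\le J^*+\epsilon .
$$
Each update raises the degree by at most $\tau$. Stage $k$ uses
$$
2n_gN_k\le128\,n_gq^2L_1^2\ell^2h_k^{-1}\log(2T/\delta)
$$
rollouts. Since $2^{k_2}\le10\chi^2\Gamma^2/\epsilon$, we have $\sum_kh_k^{-1}\le k_1+1+20/\epsilon$, and \eqref{eq:total} follows.

\end{document}
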